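\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bmat}[1]{\begin{bmatrix}#1\end{bmatrix}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}

\title{Products of three involutions in the stable general linear group of a local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Seguins Pazzis proved that $A\oplus I_n$ is a product of three involutions for every $n$ by $n$ matrix $A$ with determinant $\pm1$ over a field. We prove the same statement over all valuation domains, and their quotients, whose residue field has characteristic not $2$ and more than $2n+1$ elements. Conversely, it fails, whatever the size of the identity block, over every local ring in which $2$ is invertible and whose ideals are not totally ordered.
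\end{abstract}

\section{Introduction}

\subsection{The problem}

All rings are commutative. An \textbf{involution} is a matrix whose square is the identity. The stable general linear group $\GL_\infty(R)$ of a ring $R$ is the union of the groups $\GL_n(R)$, where $A$ is identified with $A\oplus I_1$. We denote by $\ell(R)$ the least integer $\ell$, if there is one, such that every element of $\GL_\infty(R)$ with determinant $\pm1$ is a product of $\ell$ involutions.

Over a field, four involutions suffice without changing the size of the matrix \cite{GHR}, and three suffice for cyclic matrices \cite{Ballantine}. De Seguins Pazzis \cite{dSP} discovered that stabilization saves one factor: if $A$ has size $n$ and determinant $\pm1$, then $A\oplus I_n$ is a product of three involutions. Thus $\ell(R)=3$ when $R$ is a field.

The known bounds over rings are larger. Arlinghaus, Vaserstein and You \cite{AVY} obtain five involutions over rings of stable rank one, which include local rings, and three for cyclic matrices. Huang, Kutzschebauch, Son and Dung \cite{HKSD} have recently given bounds for rings of continuous or holomorphic functions, with exact values for some matrices of size $2$.

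Here we ask over which local rings three involutions still suffice. The proof in \cite{dSP} rests on the rational canonical form, for which there is no substitute over $\C[[x]]$ or $\Z/p^2\Z$. Nor can one simply lift a decomposition from the residue field: we shall see that even a matrix congruent to the identity may fail to be stably a product of three involutions.

\subsection{Main results}

A \textbf{chain ring} is a ring whose ideals are totally ordered by inclusion. The chain rings that are domains are the valuation domains.

\begin{theo}\label{main}
Let $R$ be a valuation domain, or a nonzero quotient of one. Assume that its residue field has characteristic not $2$ and more than $2n+1$ elements. Let $A\in\GL_n(R)$ have determinant $\pm1$. Then $A\oplus I_n$ is a product of three involutions.
\end{theo}

The valuation need not be discrete or henselian, and the identity block is no larger than in \cite{dSP}. The theorem applies in all sizes to $\C[[x]]$, to germs of holomorphic functions of one variable and to $\C[x]/(x^e)$. It applies to $\Z_{(p)}$, $\Z_p$ and $\Z/p^e\Z$ when $p>2n+1$. The assumption on the ideals cannot be weakened:

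\begin{theo}\label{converse}
Let $R$ be a local ring in which $2$ is invertible. Let $x,y\in R$, neither of which divides the other. Then
$\bmat{1+x&y\\0&(1+x)^{-1}}$ is not a product of three involutions in $\GL_\infty(R)$.
\end{theo}

With a short additional argument, these results determine $\ell(R)$.

\begin{theo}\label{classification}
Let $R$ be a local ring that is Noetherian or a domain, with an infinite residue field of characteristic not $2$. Then $\ell(R)=3$ if $R$ is a chain ring, and $\ell(R)=4$ otherwise.
\end{theo}

We have not been able to remove the assumptions on the residue field from Theorem \ref{main}. When $R$ is a field, they are unnecessary by \cite{dSP}.

\subsection{Strategy, and structure of the article}

In Section \ref{pencils}, we reduce the problem to the choice of the middle coefficient of a pencil $t^2I+tW-A$. The columns of $W$ must lie in the image of $A-I$, whose elementary divisors may all be different. This constraint is the source of the difficulty.

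We combine two classical devices. The first is induction on Schur complements, as in Sourour's factorization theorem \cite{Sourour}. It requires a leading block with prescribed determinant, which we call a cut (Section \ref{cuts}). Over a valuation domain, cuts may fail to exist. The second is the affine dependence of the characteristic polynomial on one column. It underlies the results on cyclic matrices in \cite{Ballantine,dSP}, and a similar linearization serves in Stasinski's work on additive commutators \cite{Stasinski}. It leads to a linear system, whose solutions may fail to be integral.

Our key observation, in Section \ref{unipotent}, is that the two devices cannot fail together: the dominant eigenspaces attached to a non-integral solution produce a cut. Theorem \ref{main} is completed in Section \ref{conclusion}, and the other two theorems are proved in Section \ref{optimality}.

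\section{On quadratic pencils}\label{pencils}

\subsection{Additional notation}

Until the end of Section \ref{conclusion}, $R$ is a valuation domain with fraction field $K$, maximal ideal $\m$ and residue field $\kappa$ of characteristic not $2$. A bar denotes reduction modulo the maximal ideal. We write $e_i$ for the standard basis vectors, $E_{ij}$ for the matrix units, $S:=\sum_iE_{i,i+1}$, and $A_{[j]}$ for the leading $j$ by $j$ block of $A$.

For $G\in\Mat_n(R[t])$, set $\calM(G):=R[t]^n/G\,R[t]^n$. Thus $\calM(tI-P)$ is $R^n$, with $t$ acting as $P$. If $\det G_1\neq0$, there is an exact sequence
$$0\to\calM(G_2)\to\calM(G_1G_2)\to\calM(G_1)\to0.$$
Monic polynomials that are coprime modulo $\m$ are comaximal in $R[t]$. Hence there are only split extensions between modules that they respectively annihilate.

A matrix is \textbf{bireflectional} if it is a product of two involutions, that is, if some involution conjugates it to its inverse. We use the same word for the corresponding $R[t]$-module. This property is preserved by direct sums, inverses and opposites. It holds for $P\oplus P^{-1}$. It also holds for $R[t]/(\chi)$ when $\chi$ is monic of degree $d$ and $t^d\chi(1/t)=\pm\chi(t)$, thanks to the automorphism $t\mapsto t^{-1}$.

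\subsection{Reduction to framed matrices}

\begin{Def}
A \textbf{frame} is a matrix $D=\diag(\pi_1,\dots,\pi_n)$ in which the $\pi_i\in R$ are nonzero and $\pi_i$ divides $\pi_{i+1}$. A matrix $A$ is \textbf{framed} by $D$ if $\det A=\pm1$ and $A=I+DT$ for some $T\in\Mat_n(R)$.
\end{Def}

The letter $T$ keeps this meaning throughout. We denote by $r$ the number of units among the $\pi_i$, and we take those units equal to $1$. We set $\pi_{n+1}:=0$ and $h_j:=\pi_1\cdots\pi_j$.

\begin{theo}\label{framed}
Assume that $|\kappa|>2n+1$, and let $A\in\GL_n(R)$ be framed by $D$. Then there exists $W\in D\Mat_n(R)$ such that $\calM(t^2I+tW-A)$ is bireflectional.
\end{theo}

\begin{proof}[Proof that Theorem \ref{framed} implies Theorem \ref{main}]
The case $n=1$ is trivial, so let $n\geq2$. Over a local ring, $\SL_n$ is generated by elementary matrices. Hence matrices with determinant $\pm1$ lift from quotients, and we may assume that $R$ is a valuation domain.

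We may also assume that $\det(A-I)\neq0$. Indeed, choose a companion matrix $A'\in\GL_n(K)$ with the same determinant as $A$ and without the eigenvalue $1$. Write $A^{-1}A'$ as a product of elementary matrices, and multiply their parameters by an indeterminate $\eta$. This gives a polynomial matrix $A(\eta)$ of constant determinant, with $A(0)=A$ and $A(1)=A'$. It suffices to treat $A(\eta)$ over the valuation domain $R+\eta K[[\eta]]$, of which $R$ is a quotient.

By the Smith normal form, after a conjugation we have $A=I+DT$ with $D$ a frame and $T$ invertible. Take $W$ from Theorem \ref{framed} and set $Y:=A-I-W$. Then $Y\in(A-I)\Mat_n(R)$, so that $A\oplus I_n$ is similar to $\left[\begin{smallmatrix}A&Y\\0&I\end{smallmatrix}\right]$. Consider
$$M:=\bmat{-I&0\\I&I}\bmat{A&Y\\0&I}=\bmat{-A&-Y\\A&Y+I},$$
where the first factor is an involution. In $tI-M$, add the second block row to the first, and then subtract the second block column from the first. The upper left block becomes $I$, and its Schur complement is $t^2I+tW-A$. Hence $M$ is bireflectional.
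\end{proof}

\subsection{Basic lemmas}

The first lemma splits extensions of modules that become coprime after rescaling.

\begin{lemma}[Splitting lemma]\label{split}
Let $D_1$ be a frame of size $k$ with last entry $\pi$, and let $\varepsilon=\pm1$. Let $G\in\Mat_k(R[t])$ satisfy $G(\varepsilon)\in D_1\Mat_k(R)$, so that
$$\widetilde G(y):=D_1^{-1}G(\varepsilon+\pi y)$$
has entries in $R[y]$. Let $Z=\varepsilon I+\pi Z'$ with $Z'\in\Mat_l(R)$. Assume that the reduction of $\det\widetilde G$ vanishes at no eigenvalue of $\overline{Z'}$ in an algebraic closure of $\kappa$. Then, for all $B\in D_1\Mat_{k,l}(R)$ and $C\in\pi\Mat_{l,k}(R)$, the extensions defined by
$$\bmat{G&B\\0&tI-Z}\quad\text{and}\quad\bmat{G&0\\C&tI-Z}$$
are split.
\end{lemma}

\begin{proof}
Write $G=\sum G_it^i$ and $\widetilde G=\sum\widetilde G_iy^i$. The linear maps $X\mapsto\sum\widetilde G_iX(Z')^i$ and $Y\mapsto\sum(Z')^iY\widetilde G_i$ are bijective, as one sees by triangularizing $\overline{Z'}$ over an algebraic closure. Hence some $X\in\Mat_{k,l}(R)$ satisfies
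$$\sum G_iXZ^i=D_1\sum\widetilde G_iX(Z')^i=B.$$
Then $B-G(t)X$ is a left multiple of $tI-Z$, so a block column operation and a block row operation remove $B$. For $C$, solve $\sum(Z')^iY\widetilde G_i=\pi^{-1}C$. The integral matrix $Y':=\pi YD_1^{-1}$ satisfies $\sum Z^iY'G_i=C$, and we conclude in the same way.
\end{proof}

For a matrix $F$ of size $n\geq2$, denote by $\nu(F)$ the minor obtained by deleting the last row and the first column.

\begin{lemma}\label{hessenberg}
Let $D$ be a frame and let $F\in\Mat_n(R)$ be such that $\nu(F)$ is a unit. Assume that, for all $i\leq n-2$,
$$F_{i,i+1}\notin\m,\qquad F_{ij}\in\m\ \text{ for }i+1<j<n,\qquad(\pi_n/\pi_{n-1})F_{in}\in\m.$$
If the characteristic polynomial $\chi$ of $P:=I+DF$ satisfies $t^n\chi(1/t)=\pm\chi(t)$, then $P$ is bireflectional.
\end{lemma}

\begin{proof}
For $i=1,\dots,n-2$ in turn, conjugate $P$ by $g:=I-\sum_{j>i+1}(F_{ij}/F_{i,i+1})E_{i+1,j}$. This replaces $F$ with $(D^{-1}g^{-1}D)Fg$. The left factor is congruent to $I$ modulo $\m$ and only affects row $i+1$. The right factor clears row $i$ beyond the superdiagonal and leaves the previous rows unchanged. Modulo $\m$, it can only affect the last column, and only if $\pi_n/\pi_{n-1}\in\m$. The assumptions are thus preserved, and we end up with $F_{ij}=0$ for $j>i+1$ and with units on the superdiagonal.

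Now $DF$ maps the span of $e_j,\dots,e_n$ into $\pi_{j-1}$ times the span of $e_{j-1},\dots,e_n$. Hence the vectors $(DF)^je_n/(\pi_{n-1}\cdots\pi_{n-j})$, for $0\leq j<n$, are integral and form a triangular basis of $R^n$. Therefore $P$ represents multiplication by $t$ on the lattice of $K[t]/(\chi)$ spanned by the elements $(t-1)^j/(\pi_{n-1}\cdots\pi_{n-j})$. The involution $f(t)\mapsto t^{n-1}f(1/t)$ conjugates $t$ to $t^{-1}$. It maps $(t-1)^j$ to an integer combination of the $(t-1)^i$ with $j\leq i<n$, so it preserves the lattice.
\end{proof}

\section{Cuts}\label{cuts}

\subsection{Definition}

Fix a frame $D$, and let $\Gamma(R)$ be the stabilizer of $DR^n$ in $\GL_n(R)$. It acts by conjugation on the matrices framed by $D$. Its elements are the invertible matrices $g$ with $g_{ab}\in(\pi_a/\pi_b)R$ for $a>b$. By Gaussian elimination, each one is a product of transvections
\begin{equation}\label{transv}
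I+cE_{ba},\qquad I+c(\pi_a/\pi_b)E_{ab}\qquad(a>b,\ c\in R),
\end{equation}
followed by a diagonal matrix.

\begin{Def}
For $1\leq j\leq n$, set $\tau_j(A):=\det(-A_{[j]})-1$. A framed matrix $A$ has a \textbf{cut} at $j$ if $\tau_j(g^{-1}Ag)=0$ for some $g\in\Gamma(R)$.
\end{Def}

If $A$ has a cut at $j$, then after a conjugation we can write
\begin{equation}\label{schur}
A=\bmat{A_1&B\\C&A_2+CA_1^{-1}B},\qquad D=D_1\oplus D_2,\qquad\det(-A_1)=1,
\end{equation}
where $A_1$ has size $j$ and each $A_i$ is framed by $D_i$. Any cut of $A_1$ is a cut of $A$.

\subsection{Matrices with no cut}

\begin{lemma}\label{nocut}
Assume that $A$ has no cut at $j$, and set $\tau_j:=\tau_j(A)\neq0$.
\begin{enumerate}[(a)]
\item If $j=1$ or $A_{[j]}$ is invertible, then $\pi_aT_{ab}$ and $\pi_aT_{ba}$ belong to $\m\tau_j$ whenever $b\leq j<a$.
\item For every valuation domain $\widetilde R$ that dominates $R$ and every $g\in\Gamma(\widetilde R)$, the element $\tau_j(g^{-1}Ag)$ is a unit multiple of $\tau_j$.
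\end{enumerate}
\end{lemma}

\begin{proof}
Conjugation by one of the transvections \eqref{transv} changes $\tau_j$ into $\tau_j+c\beta$, where $\beta$ does not depend on $c$, and $\beta=0$ unless $b\leq j<a$. This expression never vanishes, so $\tau_j\notin\beta R$, and hence $\beta\in\m\tau_j$.

Write $T_{12},T_{21}$ for the off-diagonal blocks of $T$, and $D=D_1\oplus D_2$. Up to sign, the slopes $\beta$ are the entries of
$$D_2T_{21}\operatorname{adj}(A_{[j]})\quad\text{and}\quad\operatorname{adj}(I+T_{[j]}D_1)\,T_{12}D_2.$$
Under the assumption of (a), both adjugates are invertible. This proves (a).

Conjugation by a diagonal matrix does not change $\tau_j$. For a product $g$ of transvections with parameters $c_1,\dots,c_s$, the difference $\tau_j(g^{-1}Ag)-\tau_j$ is a polynomial over $R$ of degree at most $2$ in each $c_i$, by the Cauchy--Binet formula. By repeated use of the first paragraph, its values on $R^s$ lie in $\m\tau_j$. Interpolation on $\{0,1,-1\}^s$ shows that its coefficients lie in $\m\tau_j$, which gives (b).
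\end{proof}

The next lemma uses the ideal that measures the distance to scalar matrices, as in the work of Laffey and Reams \cite{LR}.

\begin{lemma}\label{scalar}
Assume that $r\geq1$ and that $A$ has no cut at any $i<r$. Set $\mu:=-A_{11}$, and let $\gamma$ generate the ideal spanned by the entries of $A_{[r]}+\mu I_r$. Then $\gamma\in\m$. Moreover, for $1\leq i<r$, we have $\gamma\in\m\tau_i$, and $\mu^i-1$ is a unit multiple of $\tau_i$.
\end{lemma}

\begin{proof}
We may assume that $\gamma\neq0$. Then $\gamma^{-1}(A_{[r]}+\mu I_r)$ is not scalar modulo $\m$. Given $i<r$, a conjugation by $\GL_r(R)\oplus I_{n-r}$ therefore makes the $(i+1,i)$ entry of $A$ a unit multiple of $\gamma$. For $i=1$, Lemma \ref{nocut} gives $\gamma\in\m$. As $\overline A$ is block triangular and invertible, $\mu$ is then a unit, and the leading blocks of size at most $r$ are invertible. Hence the same lemma gives $\gamma\in\m\tau_i$ for all $i<r$. Finally, $\tau_i\equiv\mu^i-1$ modulo $\gamma$.
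\end{proof}

\section{The residually unipotent case}\label{unipotent}

In this section, $A$ is framed by $D$ and satisfies
\begin{equation}\tag{U}
\overline{A_{[r]}}=I_r,\quad\text{and $A$ has no cut at any $j\leq r$.}
\end{equation}
This condition is invariant under $\Gamma(R)$, and it is void if $r=0$. It implies that $\overline A$ is upper unitriangular. Hence $\det A=1$, and cuts can only occur at even positions. It also implies that $r<n$ if $n$ is even.

\subsection{Blocks with no cut}

\begin{prop}\label{key}
Assume (U), and assume that $A$ has no cut at any $j<n$. Then there are bireflectional matrices $P=I+DF$ and $Q=I+DF'$, with $F,F'\in\Mat_n(R)$ and with unipotent reductions, such that $Q=AP$.

If $n$ is even, there is a family of such pairs, indexed by $c\in R$, with the following property. For every $\theta$ in an algebraic closure of $\kappa$, each of
$$\det\bigl(\overline F-\theta\,\overline{\pi_nD^{-1}}\bigr)\quad\text{and}\quad\det\bigl(\overline{F'}-\theta\,\overline{\pi_nD^{-1}}\bigr)$$
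is a nonconstant affine function of $\overline c$.
\end{prop}

\begin{proof}
If $n=1$, take $P=Q=1$. Assume now that $n\geq2$.

\medskip
\noindent\textbf{Step 1: The shape of $T$.} We claim that
\begin{equation}\label{shape}
\overline{T_{[n-1]}}\text{ is diagonal},\qquad(\pi_n/\pi_{n-1})T_{in}\in\m\ \text{ for }i\leq n-2.
\end{equation}
There is nothing to prove if $n=2$. Otherwise, let $m$ be the greatest even integer less than $n$. Since $\det A=1$, we have $\tau_m\in\pi_{m+1}R$. By Lemma \ref{nocut}, for $i\leq m$ the elements $T_{m+1,i}$, $T_{i,m+1}$ and $(\pi_n/\pi_{m+1})T_{in}$ lie in $\m$. The same holds after conjugating by $I+E_{j,m+1}$ with $j\leq m$, which adds $T_{ij}$ to $T_{i,m+1}$ for $i\neq j$. Thus $\overline{T_{[m+1]}}$ is diagonal, and \eqref{shape} follows.

Combining \eqref{shape} with (U), we see that the first $n-1$ rows of $\overline{TD}$ vanish.

\medskip
\noindent\textbf{Step 2: A linear system.} Let $F_0$ be obtained from $S$ by replacing its $(n-1,n)$ entry with a unit $v$, and set $F_0':=T+(I+TD)F_0$. In the first $n-1$ rows, $F_0'\equiv F_0+T$ modulo $\m$. By \eqref{shape}, $\overline{\nu(F_0')}-\overline v$ does not depend on $v$. We choose $v$ so that $\nu(F'_0)$ is a unit. Then $F_0$ and $F_0'$ satisfy the assumptions on the entries in Lemma \ref{hessenberg}, none of which involves the first column.

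Given a scalar $\delta_0$ and a column $\delta=(\delta_1,\dots,\delta_n)^T$, put $\delta':=(I+TD)\delta$ and
$$F:=F_0+\delta_0^{-1}\delta e_1^T,\qquad F':=F_0'+\delta_0^{-1}\delta'e_1^T.$$
Then $P:=I+DF$ and $Q:=I+DF'$ satisfy $Q=AP$. The polynomials
$$\chi:=\delta_0\det(tI-P)\quad\text{and}\quad\chi':=\delta_0\det(tI-Q)$$
depend linearly on $(\delta_0,\dots,\delta_n)$, so they also make sense when $\delta_0=0$. With $x:=t-1$, we have
\begin{equation}\label{chi}
\chi=\delta_0x^n-\sum_{j=1}^{n-1}h_j\delta_jx^{n-j}-v\,h_n\delta_n.
\end{equation}
We call $(\delta_0,\dots,\delta_n)\in R^{n+1}$ a \emph{solution} if both $\chi$ and $\chi'$ satisfy
\begin{equation}\label{recip}
t^nf(1/t)=(-1)^nf(t).
\end{equation}
Each polynomial is thereby subject to $\lceil n/2\rceil$ linear conditions. One condition is shared, since $\chi$ and $\chi'$ have the same coefficients in degrees $0$ and $n$. The module of solutions therefore has rank at least $1$, and at least $2$ if $n$ is even.

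Define the \emph{index} of a unimodular sequence $(\delta_0,\dots,\delta_n)$ as follows. If one of $\delta_0,\dots,\delta_r$ is a unit, it is the greatest $k\leq r$ such that $\delta_k$ is a unit. Otherwise, it is the least $k$ such that $\delta_k$ is a unit.

In Steps 3 to 5, we prove that \emph{every unimodular solution has index $0$ or $n$}. Assume on the contrary that one has index $k$, with $0<k<n$.

\medskip
\noindent\textbf{Step 3: Exterior powers.} Let $\widetilde R$ be a valuation ring of an algebraic closure of $K((\eta))$ that dominates $R+\eta K[[\eta]]$. Let $\p$ be its prime ideal of elements of positive $\eta$-adic order, so that $\p\cap R=0$. We replace $\delta_0$ with $\delta_0+\eta\neq0$. Now $P$ and $Q$ are defined over the fraction field of $\widetilde R$, and nothing has changed modulo $\p$. By \eqref{chi}, $\chi$ still satisfies \eqref{recip}, whence $\det P=\det Q=1$.

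The matrices
$$\Delta_j:=h_j^{-1}\Lambda^jD,\qquad\Theta_j:=\Delta_j\,(\delta_0\Lambda^jF),\qquad\Theta_j':=\Delta_j\,(\delta_0\Lambda^jF')$$
are integral, and so are the factors in parentheses. We have
$$\chi=\sum_j(-1)^jh_j\tr(\Theta_j)\,x^{n-j},\qquad\chi'=\sum_j(-1)^jh_j\tr(\Theta'_j)\,x^{n-j}.$$
In particular, $(\tr\Theta_j)_j$ has index $k$. Call a $j$-subset of $\{1,\dots,n\}$ \emph{minimal} if the corresponding diagonal entry of $\Delta_j$ is a unit. The minimal subsets index a basis of the image $E_j$ of $\overline{\Delta_j}$, which contains the images of $\overline{\Theta_j}$ and $\overline{\Theta_j'}$. We claim that:
\begin{enumerate}[(i)]
\item the sequence $(\tr\Theta_j')_j$ has index $k$;
\item the restrictions of $\overline{\Theta_k}$ and $\overline{\Theta_k'}$ to $E_k$ have a common left eigenvector, with nonzero eigenvalues.
\end{enumerate}

Assume first that $k\leq r$. For $j\leq r$, the minimal $j$-subsets are those of $\{1,\dots,r\}$. On these indices, $F'_0\equiv F_0$ and $\delta'\equiv\delta$ by (U). Hence $\overline{\Theta_j}$ and $\overline{\Theta_j'}$ agree on $E_j$, and both claims follow.

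Assume now that $k>r$, so that $\overline{\delta_0}=0$, and let $1\leq j\leq k$. The entries of $\overline{\delta_0\Lambda^jF'}$ vanish unless they involve the first column. Those that do are minors of the matrix $N$ obtained from $\overline{F_0'}$ by replacing its first column with $\overline{\delta'}$. The first nonzero entry of that column is $\overline{\delta_k}$.

A minimal $j$-subset can contain $n$ only if $\pi_n/\pi_{n-1}$ is a unit. Hence, by \eqref{shape}, $N_{ab}=0$ for $b>a+1$ on all the indices concerned. A nonzero term in one of these principal minors contains a cycle through $1$ and some index $\geq k$, and this cycle must pass through all of $1,\dots,k$. Moreover, among these minors with rows $1,\dots,k$, only the principal one is nonzero, and it equals $\pm\overline{\delta_k}$. This proves (i). The same applies to $F$, so the coordinate form of $\{1,\dots,k\}$ satisfies (ii).

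\medskip
\noindent\textbf{Step 4: Small roots.} Call a root $t=1+x$ \emph{small} if $x$ lies in the maximal ideal (when $k\leq r$), or if $x$ is a multiple of $\pi_k$ (when $k>r$). Call it \emph{large} otherwise.

Each of $\chi$ and $\chi'$ has exactly $n-k$ small roots. Indeed, if $k\leq r$, its reduction vanishes to order exactly $n-k$ at $x=0$. If $k>r$, substitute $x=\pi_ky$ and divide by $h_k\pi_k^{n-k}$. The result is integral, and its reduction has degree exactly $n-k$.

The same count is valid over $\widetilde R/\p$, where both polynomials satisfy \eqref{recip}. There, the small roots are permuted by $t\mapsto t^{-1}$, none of them is $-1$, and the multiplicity of $1$ has the parity of $n$. It follows that $k$ is even and that, for both $\chi$ and $\chi'$, the product of the small roots is congruent to $1$ modulo $\p$.

\medskip
\noindent\textbf{Step 5: Construction of a cut.} Let $U$ be the sum of the generalized eigenspaces of $P$ for its large eigenvalues. Let $H$ be the sum of the generalized eigenspaces of $Q$ for its small eigenvalues. Choose unimodular generators $u$ of $\Lambda^kU$ and $\psi$ of $\Lambda^k(H^\perp)$.

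The eigenvalues of $\Theta_k$ are $\delta_0/h_k$ times the products of $k$ eigenvalues of $P-I$. The one that comes from the large roots has strictly smaller valuation than the others. As $\tr\Theta_k$ is a unit, this eigenvalue is a unit and the others are not. Its eigenvector is $u$, so $u$ lies in the image of $\Delta_k$. Likewise, $\Theta_k'$ has exactly one unit eigenvalue, with left eigenvector $\psi$.

Since $\psi$ is a unit multiple of $\psi\Theta_k'$, the restriction of $\overline\psi$ to $E_k$ is nonzero. Up to a scalar, it is thus the left eigenvector of (ii). Left and right eigenvectors for a simple eigenvalue pair nontrivially, and so \emph{$\psi(u)$ is a unit}.

Put $V:=\widetilde R^n$ and $L:=DV$. The element $h_ku$ lies in $\Lambda^kL$, the form $h_k^{-1}\psi$ is integral on $\Lambda^kL$, and their pairing is again the unit $\psi(u)$. Therefore
$$V=(V\cap U)\oplus(V\cap H),\qquad L=(L\cap U)\oplus(L\cap H),$$
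and $\Lambda^k(L\cap U)=h_k\Lambda^k(V\cap U)$. The elementary divisors of $L\cap U$ in $V\cap U$ are $k$ of the $\pi_i$, with product $h_k$ up to a unit. So they are $\pi_1,\dots,\pi_k$. Taking adapted bases, we obtain $g\in\Gamma(\widetilde R)$ whose first $k$ columns span $U$ and whose other columns span $H$. Then
$$g^{-1}Pg=\bmat{P_1&*\\0&P_2},\qquad g^{-1}Qg=\bmat{Q_1&0\\ *&Q_2},$$
where $P_2$ and $Q_2$ carry the small eigenvalues. From $Q=AP$ and Step 4, we get
$$\det\,(g^{-1}Ag)_{[k]}=\frac{\det Q_1}{\det P_1}=\frac{\det P_2}{\det Q_2}\equiv1\pmod{\p}.$$
As $k$ is even, $\tau_k(g^{-1}Ag)\in\p$. This contradicts Lemma \ref{nocut}(b).

\medskip
\noindent\textbf{Step 6: Conclusion.} There is a unimodular solution with $\delta_n=0$: this equality is automatic if $n$ is odd, and the rank is at least $2$ otherwise. Its index must be $0$. Hence we can take $\delta_0=1$, and $\delta_1,\dots,\delta_r\in\m$. Then $F$ and $F'$ are integral, $\overline P$ and $\overline Q$ are upper unitriangular, and Lemma \ref{hessenberg} shows that $P$ and $Q$ are bireflectional.

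Let $n$ be even. Then there is also a unimodular solution $(0,\zeta)$. Its index is $n>r$, so we may assume that $\overline\zeta=e_n$. Replacing $\delta$ with $\delta+c\zeta$ gives the family. Modulo $\m$, this adds $\overline c$ to the $(n,1)$ entries of $F$ and $F'$. The slopes of the two determinants are $\pm\overline{\nu(F_0)}$ and $\pm\overline{\nu(F_0')}$, whatever $\theta$ is. Indeed, if $\pi_n/\pi_{n-1}\in\m$, then $\theta$ does not occur in the cofactors. Otherwise, the cofactors are triangular determinants by \eqref{shape}, and $\theta$ only occurs below their diagonals.
\end{proof}

\subsection{Assembling the blocks}

\begin{prop}\label{unip}
Assume (U) and $|\kappa|>2n+1$. Then there are bireflectional matrices $P,Q\in I+D\Mat_n(R)$, with unipotent reductions, such that $Q=AP$.
\end{prop}

\begin{proof}
We use induction on $n$. By Proposition \ref{key}, we may assume that $A$ has a cut at some $k<n$. Take the least such $k$, which is even and greater than $r$, and write $A$ as in \eqref{schur}. The frame $D_2$ has no unit entry, so the induction hypothesis gives a pair $(P_2,Q_2)$ for $A_2$. Proposition \ref{key} gives a family of pairs $(P_1,Q_1)$ for $A_1$. Set
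$$P:=\bmat{P_1&-A_1^{-1}BP_2\\0&P_2},\qquad Q:=\bmat{Q_1&0\\CP_1&Q_2}.$$
These matrices lie in $I+D\Mat_n(R)$, have unipotent reductions and satisfy $Q=AP$. After excluding at most $2(n-k)$ values of $\overline c$, Lemma \ref{split} applies to $tI-P$ and $tI-Q$, with $\varepsilon=1$. Then $P$ is similar to $P_1\oplus P_2$, and $Q$ to $Q_1\oplus Q_2$.
\end{proof}

\section{Concluding the proof of Theorem \ref{framed}}\label{conclusion}

We use induction on $n$ and distinguish three cases.

\medskip
\noindent\textbf{Case 1: $A$ satisfies (U).}

Take $P,Q$ from Proposition \ref{unip}. The pencil $(tI-Q)(tI+P^{-1})$ has the required form. The determinants of its two factors are coprime modulo $\m$. Its module is therefore that of $Q\oplus(-P^{-1})$, which is bireflectional.

\medskip
\noindent\textbf{Case 2: $A$ has a cut at some $j\leq r$.}

Take the least such $j$ and write $A$ as in \eqref{schur}, with $D_1=I_j$. By induction, there is a suitable pencil $G_2$ for $A_2$ (void if $j=n$). Lemma \ref{scalar}, applied to $A_1$, gives $-A_1\equiv\mu I$ modulo some $\gamma\in\m$, where $\mu^i\neq1$ and $\gamma\in\m(\mu^i-1)$ for $1\leq i<j$.

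Let $P:=S+\delta e_1^T$ have size $j$, and let $Q:=-A_1P$. The characteristic polynomial of $P$ is $t^j-\sum\delta_it^{j-i}$. That of $Q$ is affine in $\delta$ and congruent to $t^j-\sum\mu^i\delta_it^{j-i}$ modulo $\gamma$. Their constant coefficients agree. Equate the other coefficients, and divide the $i$-th equation by $\mu^i-1$. We get an affine system over $R$ whose reduction is $\overline{\delta_i}=0$ for $1\leq i<j$.

Hence, for every unit $\delta_j$, there is a solution with $\delta_1,\dots,\delta_{j-1}\in\m$. The matrices $P$ and $Q$ are cyclic, since their reductions are, and so they are similar. Their reduced characteristic polynomial is $t^j-\overline{\delta_j}$. The pencil
$$G:=\bmat{tI-Q&0\\CP&I}\bmat{I&0\\0&G_2}\bmat{tI-P^{-1}&Q^{-1}B\\0&I}$$
has the form $t^2I+tW-A$ with $W\in D\Mat_n(R)$.

The roots of $\overline{\det G_2}$ are stable under inversion. Choose $\overline{\delta_j}$ different from their $j$-th powers and from $0,1,-1$, which excludes at most $2n+1$ values. The determinants of the three factors are then pairwise coprime modulo $\m$. Thus $\calM(G)$ is the direct sum of $\calM(G_2)$ and of the module of $P\oplus P^{-1}$, and it is bireflectional.

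\medskip
\noindent\textbf{Case 3: $A$ has no cut at any $j\leq r$, and $\overline{A_{[r]}}\neq I_r$.}

Take $\mu$ and $\gamma$ from Lemma \ref{scalar}, so that $\overline\mu\neq-1$. Set $J:=(\gamma,\pi_{r+1})\subset\m$. The congruence
\begin{equation}\label{congr}
A\equiv\bmat{-\mu I_r&*\\0&I}\pmod J
\end{equation}
is invariant under $\Gamma(R)$. For $a>r$, the element $A_{aa}-A_{11}$ is a unit. Hence
\begin{equation}\label{lever}
\text{$T_{a1}$ can be made a unit by conjugating by $I$ or by $I+\pi_aE_{a1}$.}
\end{equation}
By Lemma \ref{nocut}, it follows that $\pi_{r+1}\in\m\tau_i$ for all $i\leq r$. Since $\det A=\pm1$, we have $\tau_r\equiv0$ or $\tau_r\equiv-2$ modulo $\pi_{r+1}$, and the first option is now excluded. So $\mu^r\equiv-1$ and $1+\mu^i\equiv\mu^i(1-\mu^{r-i})$ modulo $J$. With Lemma \ref{scalar}, this gives
\begin{equation}\label{dom}
1+\mu^i\neq0\quad\text{and}\quad J\subset\m(1+\mu^i)\qquad(0\leq i<r).
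\end{equation}

Set $k:=\min(r+1,n)$. After conjugating by an upper unitriangular matrix, $\overline A$ is diagonal. If $k<n$, we can also arrange that the trailing block $A_2$ of size $n-k$ has determinant $1$. Indeed, $\det A_2\equiv1$ modulo $\pi_{k+1}$. After \eqref{lever} with $a=k+1$, conjugation by $I+cE_{1,k+1}$ changes $\det A_2$ affinely in $c$, with slope a unit multiple of $\pi_{k+1}$. These operations do not change $\overline{A_{[k]}}$. Write
$$A=\bmat{A_1+BA_2^{-1}C&B\\C&A_2},\qquad D=D_1\oplus D_2,$$
with $A_1=A$ if $k=n$. Then $A_1$ is framed by $D_1$, satisfies \eqref{congr} and has diagonal reduction. Moreover, $\det(-A_1)$ equals $-1$ if $k=r$, and $1$ if $k=r+1$.

\smallskip
\emph{The pencil for $A_1$.} Set $G_1:=t^2I+tD_1(S+\delta e_1^T)-A_1$ and $\chi:=\det G_1$. The polynomial $\chi$ is affine in $\delta$. Modulo $J$, it equals $(t^2-1)^{k-r}\varphi$, where
\begin{align*}
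\varphi&=(t^2+\mu)^r+\sum_{i=1}^r(-1)^{i-1}\delta_i\,t^i(t^2+\mu)^{r-i}\\
&=t^{2r}+\mu^r+a_0t^r+\sum_{i=1}^{r-1}a_i(t^{r+i}+\mu^it^{r-i}).
\end{align*}
The passage from $(\delta_1,\dots,\delta_r)$ to $(a_0,\dots,a_{r-1})$ is an invertible affine change of variables over $R$, because $t^i+\mu^it^{-i}$ is a monic polynomial of degree $i$ in $t+\mu t^{-1}$ for $i\geq1$.

Let $\chi^*:=t^{2k}\chi(1/t)$. Define $\rho:=\chi+\chi^*$ if $k=r$, and $\rho:=(\chi-\chi^*)/(t^2-1)$ if $k=r+1$. This is a polynomial with $t^{2r}\rho(1/t)=\rho(t)$ and $\rho(0)=0$. Modulo $J$, its coefficient on $t^{r+i}$ is $(1+\mu^i)a_i$ for $0\leq i<r$. By \eqref{dom}, the equation $\rho=0$ amounts to an affine system over $R$ whose reduction is $\overline{a_i}=0$ for all $i$. It is therefore solvable. If $k=r+1$, then $\delta_k$ remains arbitrary, and $\overline{\delta_1},\dots,\overline{\delta_r}$ do not depend on it.

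Since $\nu(\overline{G_1})=t^{k-1}$ is coprime to $\overline\chi$, the module $\calM(G_1)$ is cyclic modulo $\m$, and hence it is isomorphic to $R[t]/(\chi)$. As $\chi^*=\pm\chi$, it is bireflectional. This finishes the proof if $k=n$.

\smallskip
\emph{The pencil for $A$.} Let $k=r+1<n$. Proposition \ref{unip} gives $A_2=QP^{-1}$, with $P,Q\in I+D_2\Mat_{n-k}(R)$ bireflectional. The pencil
$$G:=\bmat{I&-BP\\0&tI-Q}\bmat{G_1&0\\0&I}\bmat{I&0\\Q^{-1}C&tI+P^{-1}}$$
has the required form. Its module has a filtration with successive factors $\calM(tI+P^{-1})$, $\calM(G_1)$ and $\calM(tI-Q)$. The two extensions between adjacent factors are defined by
$$\bmat{G_1&-BP\\0&tI-Q}\quad\text{and}\quad\bmat{G_1&0\\Q^{-1}C&tI+P^{-1}}.$$
For $\varepsilon=\pm1$, the reduction of $\det\bigl(D_1^{-1}G_1(\varepsilon+\pi_ky)\bigr)$ is affine in $\overline{\delta_k}$, with slope $\pm1$. After excluding at most $2(n-k)$ values of $\overline{\delta_k}$, Lemma \ref{split} shows that both extensions split. The two outer factors are coprime modulo $\m$. Hence $\calM(G)$ is the direct sum of its three factors, all of which are bireflectional.

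\medskip
Theorems \ref{framed} and \ref{main} are now proved.

\section{Optimality issues}\label{optimality}

\subsection{Rings that are not chain rings}

If $z=abc$ is a product of three involutions in a group, then four conjugates of $z$ have trivial product:
\begin{equation}\label{klein}
z\cdot czc\cdot aza\cdot(ac)z(ac)^{-1}=abc\cdot cab\cdot bca\cdot acaba=1.
\end{equation}
We linearize this identity. A first-order obstruction of a similar kind, for matrices of fixed size, appears in \cite{HKSD}.

\begin{proof}[Proof of Theorem \ref{converse}]
Let $\m$ be the maximal ideal, $\kappa$ the residue field and $J:=(x,y)\subset\m$. By Nakayama's lemma, $x$ and $y$ form a basis of $J/\m J$. Suppose that the given matrix, augmented by an identity block, equals $z=abc$ with involutions $a,b,c$. Modulo $\m J$, we have
$$z\equiv I+x(E_{11}-E_{22})+yE_{12}.$$
The matrices $I,\overline a,\overline b,\overline c$ form a representation of the Klein group over $\kappa$. By \eqref{klein}, both $Y=E_{11}-E_{22}$ and $Y=E_{12}$ satisfy
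$$Y+\overline aY\overline a+\overline bY\overline b+\overline cY\overline c=0.$$
Hence $eYe=0$ for each of the four isotypic projectors $e$.

Let $X:=e_{[2]}$. Then $XY_{[2]}X=0$, so $X$ has rank at most $1$, and this equation reads $\tr(XY_{[2]})X=0$. It follows that $X_{11}=X_{22}$ and $X_{21}=0$. As $X$ is singular, $X_{11}=0$. This is absurd, because the four projectors add up to $I$.
\end{proof}

\begin{prop}\label{four}
Let $R$ be a local ring with infinite residue field $\kappa$, and let $A\in\GL_n(R)$ have determinant $\pm1$. Then $A\oplus I_{n-1}$ is a product of four involutions.
\end{prop}

\begin{proof}
Consider the rows $w_i:=e_1^TA^{-1}(SA^{-1})^{i-1}$. For a lower triangular matrix $A$, both $(w_1,\dots,w_n)$ and $(w_1,\dots,w_{n-1},e_n^T)$ are bases. These are open conditions, and $\overline A$ is triangularizable over an algebraic closure. As $\kappa$ is infinite, we may assume after a conjugation that they hold.

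Write $e_n^T=\sum_{j=0}^{n-1}b_jw_{n-j}$, where $b_0$ is a unit. Let $P$ be the invertible matrix with rows $p_i:=\sum_{j<i}b_jw_{i-j}$. Then $p_1A=b_0e_1^T$ and $p_{i+1}A=p_iS+b_ie_1^T$, so that
$$P=\bmat{Z&*\\0&1},\qquad PA=\bmat{b_0&0\\ *&Z}$$
for some $Z\in\GL_{n-1}(R)$. In particular, $b_0=\pm1$. For $\varepsilon=\pm1$ and any column $d$, the matrix
$$\bmat{\varepsilon&0&0\\d&Z&I\\-(\varepsilon I+Z)d&I-Z^2&-Z}$$
is an involution. Hence there are involutions $\sigma$ and $\sigma'$ with respective diagonal blocks $(P,-Z)$ and $(PA,-Z)$. Each is its own inverse, so its Schur complement is $-Z^{-1}$. Thus
$$\sigma=L\,(P\oplus-Z^{-1})\,U,\qquad\sigma'=L'\,(PA\oplus-Z^{-1})\,U',$$
where $L,L'$ are block lower unitriangular and $U,U'$ are block upper unitriangular. With $\Sigma:=I_n\oplus-I_{n-1}$, we obtain four involutions:
$$U^{-1}(A\oplus I_{n-1})U=\sigma\cdot(LL'^{-1}\Sigma)\cdot(\Sigma\sigma'\Sigma)\cdot(\Sigma U'^{-1}U).$$
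\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
A Noetherian chain ring is a local principal ideal ring, and so it is a quotient of a discrete valuation ring \cite{Hungerford}. Hence Theorem \ref{main} gives $\ell(R)\leq3$ if $R$ is a chain ring. Equality holds because $\diag(a,a,a^{-2})$ is not stably conjugate to its inverse when $\overline a\notin\{0,1,-1\}$. If $R$ is not a chain ring, apply Theorem \ref{converse} and Proposition \ref{four}.
\end{proof}

\subsection{Rings that are not local}

Theorem \ref{main} applies to all the local rings of $R=\Q[x]$, and yet $\ell(R)>3$. We use standard facts from \cite[Chapter III]{Weibel}. Let $J:=(x^2-x)$. Since $K_2(R)=K_2(\Q)$, the exact sequence
$$K_2(R)\to K_2(R/J)\to K_1(R,J)\to K_1(R)$$
embeds $K_2(\Q)$ in $SK_1(R,J)$. The tame symbol at $7$ shows that $K_2(\Q)$ is not annihilated by $4$. Hence some $z\in\SL_\infty(R)$ with $z\equiv I$ modulo $J$ has $4[z]\neq0$ in $K_1(R,J)$. Conjugation by $\GL_\infty(R)$ is trivial on $K_1(R,J)$. By \eqref{klein}, $z$ is therefore not a product of three involutions.

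\subsection{Remaining cases}

In the proof of Theorem \ref{main}, the bound on $|\kappa|$ serves only to keep the spectra of different blocks apart. We do not know whether it can be removed, and in particular whether $\ell(\Z_p)=3$. Residue characteristic $2$ would require a different construction, since the two factors of the pencil in Case 1 are then no longer coprime.

\end{document}
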